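\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem*{remark}{Remark}

\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\Khat}{\widehat{K}_n}
\newcommand{\ghat}{\widehat{g}}

\title{An Elementary Proof of the Oracle Inequality for\\ Covariance Function Estimation from Discretely Observed Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

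\begin{document}
\maketitle

\begin{abstract}
We consider least-squares estimation of a covariance function when each of $n$ random functions is measured with noise at $m$ random locations.
Terada and Yara (2026) proved an oracle inequality for this problem that holds for every $m\ge2$ and is expressed through a Rademacher fixed point.
Their proof extends Talagrand's inequality to sums of $U$-statistics and combines the extension with four localized deviation bounds and three truncations.
We give a short, self-contained proof of the same theorem under the same assumptions.
The whole loss is reduced, in expectation, to one Rademacher process of independent terms, and a weighted supremum of that process is bounded by a stopping argument.
Neither Talagrand's inequality nor truncation is needed, and the deepest result used is Doob's maximal inequality.
The argument also allows a leading constant arbitrarily close to one and measurements with only finitely many moments.
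\end{abstract}

\noindent\textit{MSC subject classifications.} Primary 62R10, 62G05; secondary 62G08.

\noindent\textit{Keywords.} Functional data, oracle inequality, offset Rademacher complexity.

\section{Introduction}

The covariance function is the starting point for principal component analysis, regression and curve reconstruction with functional data.
In practice each curve or surface is seen only through finitely many noisy measurements, so the covariance function has to be estimated nonparametrically.
The usual method regresses the products of two measurements from one subject on the corresponding pair of locations.
It has been analyzed in detail for local linear smoothers \citep{YaoEtAl2005,ZhangWang2016} and for smoothing splines \citep{CaiYuan2010}.

Estimators without a closed form, such as neural networks, call for a theory that depends only on the complexity of the model.
For the mean function, \citet{YanEtAl2025} obtained one from local Rademacher complexities \citep{BartlettEtAl2005,Koltchinskii2006}, and \citet{Li2026} treated generalized responses by means of uniform covering numbers.
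For the covariance function, \citet[Theorem~3.4]{TeradaYara2026} established an oracle inequality that covers both sparse and dense sampling.
To our knowledge, theirs is the only existing proof.
It first derives a version of Talagrand's inequality for sums of within-subject $U$-statistics.
It then splits the loss into a quadratic part and three cross terms, truncates each cross term, and applies a separate localized deviation bound to each of the four parts.

In this paper, we prove their theorem by a simpler route, which rests on two observations.
First, the theorem concerns an expectation, and the risk can be bounded by the expectation of a single convex functional of the loss.
Jensen's inequality then removes the $U$-statistic structure, so no concentration inequality for $U$-statistics is required.
Second, the unsplit loss is Lipschitz in the candidate function, with a random constant.
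Dividing the resulting Rademacher process by the $3/4$ power of the squared error lets us separate this constant from the process by the Cauchy--Schwarz inequality, so no truncation is required.

The individual devices are classical.
The representation of a $U$-statistic as an average over permutations is due to \citet{Hoeffding1963}.
\citet{ClemenconEtAl2008} used it for suprema, and \citet{TeradaYara2026} used it to extend Talagrand's inequality.
Conditioning on the trajectories to isolate a term of order $1/n$ follows \citet{YanEtAl2025} and \citet{TeradaYara2026}.
Keeping a negative quadratic term inside the supremum is the offset method of \citet{LiangEtAl2015}; \citet{KanadeEtAl2022} compare offset and local complexities in a bounded setting.
We use the contraction argument of \citet{LedouxTalagrand1991} in the form given by \citet{MeirZhang2003}, peeling with weights as in \citet{vanDeGeer2000}, and the stopping argument of \citet{HoffmannJorgensen1974}.
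Related moment methods for least squares with heavy-tailed errors appear in \citet{HanWellner2019} and \citet{KuchibhotlaPatra2022}.
Our contribution is to combine these devices so that one short lemma suffices.
Each device is proved where it is used.

Section~\ref{sec:prelim} describes the model and the obstacles to a proof.
Section~\ref{sec:oracle} states the key lemma and the oracle inequality, and Section~\ref{sec:conclusion} concludes.
The two proofs are in the Appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Model and estimator}

Let $P_T$ be a probability distribution on $\Tcal=[0,1]^d$, for instance the uniform one.
Let $X$ be a centered, square-integrable, jointly measurable process on $\Tcal$ with covariance function $K^\circ(s,t)=\Eb[X(s)X(t)]$.
The data are the pairs $(T_{ij},Y_{ij})$, where
\[
Y_{ij}=X_i(T_{ij})+\epsilon_{ij}\qquad(i=1,\dots,n;\ j=1,\dots,m),\qquad m\ge2.
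\]
Here the $X_i$ are copies of $X$, the $T_{ij}$ have law $P_T$, the $\epsilon_{ij}$ have mean zero, and all of these are mutually independent.
The noises need not be identically distributed.
Given a class $\Kcal_{nm}$ of symmetric functions on $\Tcal^2$, the least-squares estimator is
\[
\Khat\in\mathop{\arg\min}_{K\in\Kcal_{nm}}\ \frac{1}{nm(m-1)}\sum_{i=1}^n\sum_{j\ne k}\bigl\{Y_{ij}Y_{ik}-K(T_{ij},T_{ik})\bigr\}^2 .
\]

We write $\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(P_T^{\otimes2})$, and put
\[
h:=\lfloor m/2\rfloor,\qquad N:=nh,\qquad \Gcal:=\{K-K^\circ\mid K\in\Kcal_{nm}\}.
\]
Suprema and infima in $g$ run over $\Gcal$, and the letter $C$ denotes numerical constants that may change from line to line.
We adopt the usual measurability conventions: $\Khat$ is measurable, and suprema may be computed over a countable subclass of $\Gcal$.

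\subsection{Obstacles to a direct proof}\label{sec:obstacles}

Three features of the problem need attention.
The $m(m-1)$ terms of the loss that belong to one subject are dependent, even given $X_i$, and treating them as a single observation loses the gain from large $m$.
The products $Y_{ij}Y_{ik}$ are unbounded and depend on the locations.
Finally, the Rademacher fixed point controls only first moments of local suprema, and Markov's inequality alone turns this into a tail bound that is not integrable.
Jensen's inequality will deal with the first point, and Lemma~\ref{lem:key} with the other two.

\section{The oracle inequality}\label{sec:oracle}

The assumptions and the measure of complexity are those of \citet{TeradaYara2026}.

\begin{assumption}[Boundedness]\label{ass:bounded}
For some $B_K>0$, the function $K^\circ$ and all members of $\Kcal_{nm}$ are bounded in absolute value by $B_K$.
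\end{assumption}

\begin{assumption}[Sub-Gaussianity]\label{ass:subgaussian}
For some $B_1,B_2>0$, all $i,j$ and all $\lambda\in\Rb$,
\[
\Eb\bigl[e^{\lambda X_i(T_{ij})}\bigr]\le e^{\lambda^2B_1^2/2}
\quad\text{and}\quad
\Eb\bigl[e^{\lambda\epsilon_{ij}}\bigr]\le e^{\lambda^2B_2^2/2}.
\]
\end{assumption}

Enumerate the $N$ independent pairs $(T_{ij},T_{i,h+j})$, $i\le n$, $j\le h$, as $Z_1,\dots,Z_N$.
With independent Rademacher signs $\sigma_1,\dots,\sigma_N$, independent of everything else, define
\[
R(g):=\frac1N\sum_{\nu=1}^N\sigma_\nu\, g(Z_\nu).
\]

\begin{definition}[Rademacher fixed point]
A number $r^\ast=r^\ast_{nm}>0$ is a Rademacher fixed point of $\Kcal_{nm}$ if there is a nondecreasing function $\phi$ with $\phi(r^\ast)\le r^\ast$ such that, for $r\ge r^\ast$, the ratio $\phi(r)/\sqrt r$ is nonincreasing and $\Eb[\sup_{\|g\|_2^2\le r}|R(g)|]\le\phi(r)$.
\end{definition}

An empty supremum is read as zero here. We use the definition only through its immediate consequence
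\begin{equation}\label{eq:fixed}
\Eb\Bigl[\sup_{\|g\|_2^2\le r}|R(g)|\Bigr]\le\sqrt{r\,r^\ast}\qquad(r\ge r^\ast).
\end{equation}
The following lemma is the only localization step in the paper.

\begin{lemma}[Localization with a random multiplier]\label{lem:key}
Suppose that Assumption~\ref{ass:bounded} and \eqref{eq:fixed} hold.
Let $A\ge0$ be a random variable, which may depend on $R$ in any way, and let $a\ge1$ satisfy $\Eb[A^8]\le a^8$. Then
\[
\Eb\Bigl[\sup_{g}\bigl\{A\,|R(g)|-\|g\|_2^2\bigr\}\Bigr]\le C\Bigl(a^2r^\ast+\frac{aB_K}{N}\Bigr).
\]
\end{lemma}

Applying the lemma once, with $A$ proportional to the Lipschitz constant of the loss, gives Theorem~3.4 of \citet{TeradaYara2026}.

\begin{theorem}\label{thm:oracle}
Let $n\ge1$ and $m\ge2$, and let $r^\ast_{nm}$ be a Rademacher fixed point of $\Kcal_{nm}$.
Under Assumptions~\ref{ass:bounded} and~\ref{ass:subgaussian},
\[
\Eb\bigl[\|\Khat-K^\circ\|_2^2\bigr]
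\le c\left\{\inf_{K\in\Kcal_{nm}}\|K-K^\circ\|_2^2+\frac1n
+\log^2\bigl(n\lfloor m/2\rfloor\bigr)\left(\frac1{n\lfloor m/2\rfloor}+r^\ast_{nm}\right)\right\},
\]
where $c$ depends only on $B_K$, $B_1$ and $B_2$.
\end{theorem}

As in the original statement, the class need not be convex or star-shaped, and it need not contain $K^\circ$.

\begin{remark}
Assumption~\ref{ass:subgaussian} enters only in the last step of the proof. Put
\begin{equation}\label{eq:M}
M:=1+B_K+\max_{i,j}Y_{ij}^2,\qquad \Lambda:=\bigl(\Eb[M^8]\bigr)^{1/8},\qquad \mu_4:=\Eb\bigl[X_1(T_{11})^4\bigr].
\end{equation}
Under Assumption~\ref{ass:bounded} alone, the earlier steps show that, for every $0<\theta\le1/4$,
\begin{equation}\label{eq:general}
(1-2\theta)\,\Eb\bigl[\|\Khat-K^\circ\|_2^2\bigr]
\le\inf_{K\in\Kcal_{nm}}\|K-K^\circ\|_2^2
+\frac C\theta\Bigl(\frac{\mu_4}{n}+\Lambda^2r^\ast+\frac{\Lambda B_K}{N}\Bigr).
\end{equation}
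Thus the leading constant can be taken arbitrarily close to one, and the logarithm disappears for bounded measurements.
If the $Y_{ij}$ merely have uniformly bounded moments of order $2q$ for some $q\ge8$, then \eqref{eq:general} applies with $\Lambda=O((nm)^{1/q})$.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

We have derived the oracle inequality of \citet{TeradaYara2026} from one lemma on sums of independent bounded terms.
The proof also shows where each term comes from.
The term $1/n$ is the error of the empirical covariance of the unobserved trajectories, the effective sample size $n\lfloor m/2\rfloor$ counts disjoint pairs of measurements, and the factor $\log^2(n\lfloor m/2\rfloor)$ is the square of the Lipschitz constant of the loss.

\appendix

\section{Proof of Lemma~\ref{lem:key}}

Set
\[
\rho:=a^2r^\ast+\frac{2aB_K}{N}\ \ge r^\ast,\qquad
u:=\frac{8\rho^{1/4}}{a},\qquad
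v(g):=\max\{\|g\|_2^2,\rho\}.
\]
For a real function $x$ on $\Gcal$, define the norm $\|x\|_w:=\sup_g|x(g)|/v(g)^{3/4}$, and let $W:=\|R\|_w$.

\medskip
\noindent\textbf{Step 1. (The mean of $W$).}
Every $g$ satisfies $16^p\rho\le v(g)<16^{p+1}\rho$ for some integer $p\ge0$. Hence, by \eqref{eq:fixed} and $r^\ast\le\rho/a^2$,
\[
\Eb[W]\le\sum_{p\ge0}\frac{\sqrt{16^{p+1}\rho\,r^\ast}}{(16^p\rho)^{3/4}}
=\frac{8\sqrt{r^\ast}}{\rho^{1/4}}\le u .
\]
Moreover, each of the $N$ summands of $R$ has $\|\cdot\|_w$-norm at most $2B_K/(N\rho^{3/4})\le\rho^{1/4}/a\le u$.

\medskip
\noindent\textbf{Step 2. (The eighth moment of $W$).}
Let $S_k$ be the sum of the first $k$ summands, so that $S_0=0$ and $S_N=R$.
The summands are independent and centered.
For fixed $l$, Jensen's inequality therefore shows that $(\|S_k-S_l\|_w)_{l\le k\le N}$ is a submartingale and that $\Eb\|S_N-S_l\|_w\le\Eb[W]\le u$.
By Doob's maximal inequality, the event
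\[
E_l:=\Bigl\{\max_{l\le k\le N}\|S_k-S_l\|_w>2u\Bigr\}
\]
has probability at most $1/2$.

For an integer $q\ge0$, let $\tau_q$ be the first $k$ with $\|S_k\|_w>3qu$, and let $\tau_q=\infty$ if there is none.
If $\tau_q=l$, then $\|S_l\|_w\le3qu+u$, so $\tau_{q+1}$ can be finite only if $E_l$ occurs.
Since $E_l$ is independent of $\{\tau_q=l\}$, summing over $l$ gives $\Pb(\tau_{q+1}<\infty)\le\Pb(\tau_q<\infty)/2$.
Thus $\Pb(W>3qu)\le2^{-q}$ for all $q$, and consequently $\Eb[W^8]\le Cu^8$.

\medskip
\noindent\textbf{Step 3. (Separation of $A$).}
For $x,v\ge0$ we have $xv^{3/4}\le v+x^4$, as one sees by comparing $x$ with $v^{1/4}$. Hence, for every $g$,
\[
A\,|R(g)|\le AW\,v(g)^{3/4}\le\|g\|_2^2+\rho+(AW)^4 .
\]
By the Cauchy--Schwarz inequality, $\Eb[(AW)^4]\le(\Eb[A^8]\,\Eb[W^8])^{1/2}\le Ca^4u^4\le C\rho$.
The lemma follows. \qed

\section{Proof of Theorem~\ref{thm:oracle}}

Steps 1 and 2 prove \eqref{eq:general}, for which we may assume that $\Lambda$ and $\mu_4$ are finite.
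Step 3 deduces the theorem.

\medskip
\noindent\textbf{Step 1. (Reduction to one supremum).}
For $g=K-K^\circ\in\Gcal$ and $j\ne k$, define the excess loss
\[
\ell_{ijk}(g):=\bigl\{Y_{ij}Y_{ik}-K(T_{ij},T_{ik})\bigr\}^2-\bigl\{Y_{ij}Y_{ik}-K^\circ(T_{ij},T_{ik})\bigr\}^2 ,
\]
and let $L(g)$ be its average over all $i$ and $j\ne k$.
Then $\ghat:=\Khat-K^\circ$ minimizes $L$ over $\Gcal$.
Write $\bX:=(X_1,\dots,X_n)$.
Since $\Eb[Y_{ij}Y_{ik}\mid\bX,T_{ij},T_{ik}]=X_i(T_{ij})X_i(T_{ik})$, expanding the squares gives
\begin{equation}\label{eq:cond}
\Eb[\ell_{ijk}(g)\mid\bX]=\|g\|_2^2-2\langle e_i,g\rangle,
\qquad e_i(s,t):=X_i(s)X_i(t)-K^\circ(s,t).
\end{equation}
The $e_i$ are independent and centered, and $\Eb\|e_i\|_2^2\le\Eb[(\int X_i^2\,dP_T)^2]\le\mu_4$.
Their average $\bar e$ therefore satisfies $\Eb\|\bar e\|_2^2\le\mu_4/n$.
Also $\Eb[L(g)]=\|g\|_2^2$ for each fixed $g$, so that $\Eb[L(\ghat)]\le\inf_g\|g\|_2^2$.

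By \eqref{eq:cond} and Young's inequality,
\[
\bar L(g):=\Eb[L(g)\mid\bX]=\|g\|_2^2-2\langle\bar e,g\rangle
\ge(1-\theta)\|g\|_2^2-\frac{\|\bar e\|_2^2}{\theta}.
\]
Substituting $g=\ghat$ into this pathwise inequality yields
\[
(1-2\theta)\|\ghat\|_2^2\le L(\ghat)+\frac{\|\bar e\|_2^2}{\theta}+\sup_g\bigl\{\bar L(g)-L(g)-\theta\|g\|_2^2\bigr\}.
\]
Let $D(L)$ be the expectation of the last supremum. Then
\begin{equation}\label{eq:basic}
(1-2\theta)\,\Eb\bigl[\|\ghat\|_2^2\bigr]\le\inf_g\|g\|_2^2+\frac{\mu_4}{\theta n}+D(L).
\end{equation}

\medskip
\noindent\textbf{Step 2. (Control of $D(L)$).}
\begin{itemize}
\item[(i)] \textit{Disjoint pairs.}
For a permutation $\pi$ of $\{1,\dots,m\}$, put
\[
L_\pi(g):=\frac1N\sum_{i=1}^n\sum_{j=1}^h\ell_{i,\pi(j),\pi(h+j)}(g).
\]
Then $L$ is the average of the $L_\pi$ over all $\pi$, and $\Eb[L_\pi(g)\mid\bX]=\bar L(g)$ by \eqref{eq:cond}.
Since $D$ is convex, $D(L)\le D(L_\pi)$ for some $\pi$.
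Relabeling the measurements changes neither $M$ nor the law of the locations, so we may take $\pi$ to be the identity.
Then $L_\pi=N^{-1}\sum_{\nu=1}^N\ell_\nu$, where $\ell_\nu$ is the excess loss at the pair $Z_\nu$, and the $\ell_\nu$ are independent given $\bX$.

\item[(ii)] \textit{Symmetrization.}
Let the $\ell'_\nu$ be built from the same $\bX$ and an independent copy of the locations and noises.
We apply Jensen's inequality, and then exchange $\ell_\nu$ and $\ell_\nu'$ according to the signs $\sigma_\nu$, which preserves their joint law given $\bX$. This gives
\begin{align*}
D(L_\pi)
&\le\Eb\Bigl[\sup_g\Bigl\{\frac1N\sum_\nu\sigma_\nu\bigl(\ell'_\nu(g)-\ell_\nu(g)\bigr)-\theta\|g\|_2^2\Bigr\}\Bigr]\\
&\le\Eb\Bigl[\sup_g\Bigl\{\frac2N\sum_\nu\sigma_\nu\ell_\nu(g)-\theta\|g\|_2^2\Bigr\}\Bigr].
\end{align*}
In the second line we split the supremum into two suprema with equal expectations, each carrying half of the term $\theta\|g\|_2^2$.

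\item[(iii)] \textit{Contraction.}
Fix the data. Since $|Y_{ij}Y_{ik}|+B_K\le M$, with $M$ as in \eqref{eq:M}, factoring a difference of squares gives
\[
|\ell_\nu(g)-\ell_\nu(g')|\le2M\,|g(Z_\nu)-g'(Z_\nu)|\qquad(g,g'\in\Gcal).
\]
For bounded functions $F,\psi$ on $\Gcal$ and a single sign $\sigma$,
\[
\Eb_\sigma\Bigl[\sup_g\{F(g)+\sigma\psi(g)\}\Bigr]
=\frac12\sup_{g,g'}\bigl\{F(g)+F(g')+|\psi(g)-\psi(g')|\bigr\},
\]
and the right side is nondecreasing in the increments $|\psi(g)-\psi(g')|$.
Conditioning on the other signs, we may thus replace $\ell_\nu(g)$ by $2Mg(Z_\nu)$ in (ii), for one $\nu$ at a time, without decreasing the expectation.
\end{itemize}
Combining (i)--(iii) and applying Lemma~\ref{lem:key} with $A=4M/\theta$ and $a=4\Lambda/\theta\ge1$, we obtain
\[
D(L)\le\theta\,\Eb\Bigl[\sup_g\Bigl\{\frac{4M}{\theta}R(g)-\|g\|_2^2\Bigr\}\Bigr]
\le\frac C\theta\Bigl(\Lambda^2r^\ast+\frac{\Lambda B_K}{N}\Bigr).
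\]
Together with \eqref{eq:basic}, this proves \eqref{eq:general}.

\medskip
\noindent\textbf{Step 3. (Sub-Gaussian tails).}
By Assumption~\ref{ass:subgaussian} and Chernoff's bound, each of the events $\{X_i(T_{ij})^2>B_1^2t\}$ and $\{\epsilon_{ij}^2>B_2^2t\}$ has probability at most $2e^{-t/2}$.
Hence $\mu_4\le16B_1^4$, and a union bound gives
\[
\Pb\Bigl(\max_{i,j}Y_{ij}^2>(B_1+B_2)^2\{2\log(4nm)+t\}\Bigr)\le e^{-t/2}\qquad(t\ge0).
\]
Since $nm\le3N$, it follows that $\Lambda\le c'\log N$ whenever $N\ge2$, where $c'$ depends only on $B_K$, $B_1$ and $B_2$.
For $N\ge2$, the theorem now follows from \eqref{eq:general} with $\theta=1/4$.
If $N=1$, then $n=1$ and $\|\ghat\|_2^2\le4B_K^2=4B_K^2/n$, so the theorem holds in this case too. \qed

\begin{thebibliography}{99}

\bibitem[Bartlett et~al.(2005)]{BartlettEtAl2005}
Bartlett, P.~L., Bousquet, O. and Mendelson, S. (2005).
Local Rademacher complexities. \textit{Ann. Statist.} \textbf{33} 1497--1537.

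\bibitem[Cai and Yuan(2010)]{CaiYuan2010}
Cai, T.~T. and Yuan, M. (2010).
Nonparametric covariance function estimation for functional and longitudinal data. Technical report.

\bibitem[Cl\'emen\c{c}on et~al.(2008)]{ClemenconEtAl2008}
Cl\'emen\c{c}on, S., Lugosi, G. and Vayatis, N. (2008).
Ranking and empirical minimization of $U$-statistics. \textit{Ann. Statist.} \textbf{36} 844--874.

\bibitem[Han and Wellner(2019)]{HanWellner2019}
Han, Q. and Wellner, J.~A. (2019).
Convergence rates of least squares regression estimators with heavy-tailed errors. \textit{Ann. Statist.} \textbf{47} 2286--2319.

\bibitem[Hoeffding(1963)]{Hoeffding1963}
Hoeffding, W. (1963).
Probability inequalities for sums of bounded random variables. \textit{J. Amer. Statist. Assoc.} \textbf{58} 13--30.

\bibitem[Hoffmann-J{\o}rgensen(1974)]{HoffmannJorgensen1974}
Hoffmann-J{\o}rgensen, J. (1974).
Sums of independent Banach space valued random variables. \textit{Studia Math.} \textbf{52} 159--186.

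\bibitem[Kanade et~al.(2022)]{KanadeEtAl2022}
Kanade, V., Rebeschini, P. and Va\v{s}kevi\v{c}ius, T. (2022).
Exponential tail local Rademacher complexity risk bounds without the Bernstein condition. arXiv:2202.11461.

\bibitem[Koltchinskii(2006)]{Koltchinskii2006}
Koltchinskii, V. (2006).
Local Rademacher complexities and oracle inequalities in risk minimization. \textit{Ann. Statist.} \textbf{34} 2593--2656.

\bibitem[Kuchibhotla and Patra(2022)]{KuchibhotlaPatra2022}
Kuchibhotla, A.~K. and Patra, R.~K. (2022).
On least squares estimation under heteroscedastic and heavy-tailed errors. \textit{Ann. Statist.} \textbf{50} 277--302.

\bibitem[Ledoux and Talagrand(1991)]{LedouxTalagrand1991}
Ledoux, M. and Talagrand, M. (1991).
\textit{Probability in Banach Spaces}. Springer, Berlin.

\bibitem[Li(2026)]{Li2026}
Li, K. (2026).
Generalized deep regression for repeated measurements. arXiv:2609.25605.

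\bibitem[Liang et~al.(2015)]{LiangEtAl2015}
Liang, T., Rakhlin, A. and Sridharan, K. (2015).
Learning with square loss: Localization through offset Rademacher complexity. In \textit{Proceedings of the 28th Conference on Learning Theory}. arXiv:1502.06134.

\bibitem[Meir and Zhang(2003)]{MeirZhang2003}
Meir, R. and Zhang, T. (2003).
Generalization error bounds for Bayesian mixture algorithms. \textit{J. Mach. Learn. Res.} \textbf{4} 839--860.

\bibitem[Terada and Yara(2026)]{TeradaYara2026}
Terada, Y. and Yara, A. (2026).
A theory of nonparametric covariance function estimation for discretely observed data. arXiv:2603.23302.

\bibitem[van~de Geer(2000)]{vanDeGeer2000}
van~de Geer, S. (2000).
\textit{Empirical Processes in M-Estimation}. Cambridge Univ. Press, Cambridge.

\bibitem[Yan et~al.(2025)]{YanEtAl2025}
Yan, S., Yao, F. and Zhou, H. (2025).
Deep regression for repeated measurements. \textit{J. Amer. Statist. Assoc.} arXiv:2302.13908.

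\bibitem[Yao et~al.(2005)]{YaoEtAl2005}
Yao, F., M\"uller, H.-G. and Wang, J.-L. (2005).
Functional data analysis for sparse longitudinal data. \textit{J. Amer. Statist. Assoc.} \textbf{100} 577--590.

\bibitem[Zhang and Wang(2016)]{ZhangWang2016}
Zhang, X. and Wang, J.-L. (2016).
From sparse to dense functional data and beyond. \textit{Ann. Statist.} \textbf{44} 2281--2321.

\end{thebibliography}

\end{document}
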